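# Edge-disjoint paths beyond tree-cut width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian and Ordyniak solved Edge-Disjoint Paths in time $n^{O(k^2)}$ on graphs of tree-cut width $k$, with no restriction on the terminals. We extend this to strictly larger graph classes. We introduce *transit width* and give a randomized $n^{O(w)}$ algorithm for graphs of transit width $w$. For a strict version of the width, which is $O(k^2)$ on graphs of tree-cut width $k$, the algorithm is deterministic. We characterize bounded transit width by four obstructions and show that allowing any one of them makes the problem NP-complete. The exponent is optimal up to a constant factor under the Exponential Time Hypothesis. Derandomizing the general case is equivalent to derandomizing Exact Matching.

## 1. Introduction

An instance of Edge-Disjoint Paths (EDP) consists of a graph $G=(V,E)$ and a nonempty multiset $P$ of pairs of distinct vertices. The question is whether all pairs can be joined by pairwise edge-disjoint paths. We write $n=|V|+|E|+|P|$. Graphs may have parallel edges but no loops, and two parallel edges form a cycle.

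### Previous results

EDP is NP-complete on planar subcubic graphs [16], on series-parallel graphs [18], and on the graphs $K_{3,m}$ [6]. So bounded treewidth does not make it tractable.

To our knowledge, the most general width parameter known to give tractability for arbitrary terminals is Wollan's tree-cut width [21]. Ganian and Ordyniak [10] solve EDP in time $(k|P|)^{O(k^2)}n^{O(1)}$ for tree-cut width $k$. They also prove W[1]-hardness, by a reduction that does not rule out time $n^{O(k)}$.

Fixed-parameter algorithms are known for treewidth plus maximum degree [11], edge-cut width [2] and slim tree-cut width [9]. Bounding any of these bounds tree-cut width. Separate polynomial algorithms handle graphs that become forests after deleting one vertex [11], and outerplanar graphs [7].

### New results

Section 2 defines the transit width $\operatorname{trw}(G)$ and the strict transit width $\operatorname{trw}^*(G)\ge\operatorname{trw}(G)$.

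**Theorem 1.** Without being given a decomposition, one can solve EDP

- (a) deterministically in time $n^{O(\operatorname{trw}^*(G))}$;
- (b) in time $n^{O(\operatorname{trw}(G))}$ by a randomized algorithm that rejects every no-instance and accepts every yes-instance with probability at least $1/2$.

**Theorem 2.**

- (a) If a simple graph $G$ has tree-cut width $k$, then $\operatorname{trw}^*(G)=O(k^2)$.
- (b) If $G$ has treewidth $t$ and every two vertices can be separated by at most $\lambda$ edges, then $\operatorname{trw}^*(G)\le t\lambda+t+1$.
- (c) If $G-z$ is a forest for some vertex $z$, then $\operatorname{trw}^*(G)\le5$.

Thus the deterministic algorithm covers both bounded tree-cut width, with exponent $O(k^2)$ as in [10], and the one-vertex-deletion case of [11]. Part (b) gives classes covered by neither. For example, Halin graphs have $t,\lambda\le3$ and unbounded tree-cut width.

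The scope of Theorem 1(b) can be described without decompositions. A *region* is a nonempty vertex set inducing a connected subgraph. Let $t\ge3$.

- A *$t$-bundle* consists of two vertices $u,v$ and $t$ disjoint regions avoiding them. For each region there are two edge-disjoint $u$–$v$ paths whose interiors are nonempty and lie in that region.
- A *necklace of thickness $\ell$* consists of distinct vertices $z_1,\dots,z_r$ (the *joints*, with $r\ge2$ and indices modulo $r$) and edge-disjoint subgraphs $D_1,\dots,D_r$ (the *beads*). The bead $D_i$ contains $\ell$ edge-disjoint $z_i$–$z_{i+1}$ paths and no other joint. Only joints lie in more than one bead. A *$t$-necklace* has thickness $t$ and at least $t$ beads.

Call $G$ *$t$-free* if it has treewidth less than $t$, no subdivision of $K_{3,t}$, no $t$-bundle, and no $t$-necklace.

**Theorem 3.** There is a function $f$ with the following properties.

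- (a) If $\operatorname{trw}(G)\le w$, then $G$ is $(w^2+3w+1)$-free.
- (b) If $G$ is $t$-free, then $\operatorname{trw}(G)\le f(t)$.
- (c) Suppose $G$ is $t$-free and, for all $u\ne v$, fewer than $t$ components of $G-\{u,v\}$ are adjacent to both $u$ and $v$ and send at least three edges to $\{u,v\}$. Then $\operatorname{trw}^*(G)\le f(t)$.

Hence, **for every fixed $t$, EDP is solvable in randomized polynomial time on $t$-free graphs.** These results are sharp in three ways.

**Theorem 4.**

- (a) For each of the four conditions defining 6-free graphs, EDP is NP-complete on the graphs satisfying the other three.
- (b) Assuming the Exponential Time Hypothesis (ETH), there is $c>0$ such that, for every sufficiently large fixed $k$, EDP has no $O(n^{ck^2})$ algorithm on simple graphs of tree-cut width at most $k$.
- (c) For every fixed $w\ge9$, EDP on graphs of transit width at most $w$ is equivalent to Exact Matching under deterministic polynomial-time Turing reductions.

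Part (b) settles the exponent for tree-cut width as $\Theta(k^2)$. With Theorem 2(a), it also rules out an exponent $o(w)$ in Theorem 1, assuming randomized ETH for randomized algorithms.

Exact Matching [19] asks whether a graph with red and blue edges has a perfect matching with a prescribed number of red edges. It is in RP [17] and is not known to be in P for general graphs; see [22].

We do not claim a dichotomy for all graph classes. For instance, cycles with parallel edges are tractable by [7], although they include arbitrarily large necklaces.

## 2. Transit width

We assume that $G$ is connected. Otherwise we treat its components separately and take the maximum of their widths.

For a region $Y$, let $N(Y)$ be its set of outside neighbours, $\delta(Y)$ the set of edges leaving it, and $E(Y)$ the set of edges with an end in it. Put $G_Y=(Y\cup N(Y),E(Y))$.

A cycle *crosses* $Y$ if it has an edge in $E(Y)$ and an edge outside $E(Y)$. The *transit* $\tau(Y)$ is the minimum size of an edge set of $G$ meeting every cycle that crosses $Y$.

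A crossing cycle contains a path of $G_Y$ between distinct vertices of $N(Y)$. Therefore
$$\tau(Y)\le|F|\quad\text{if the vertices of }N(Y)\text{ lie in distinct components of }G_Y-F.\tag{1}$$
In particular $\tau(Y)\le|\delta(Y)|$, and $\tau(Y)=0$ if $|N(Y)|\le1$.

Call $Y$ *thin* if it has exactly two neighbours and a single edge separates them in $G_Y$. A thin region has transit at most one, but $\delta(Y)$ may be large.

A *decomposition* is built recursively, starting from $Y=V$. A *step* $(Y,X)$ chooses a nonempty set $X\subseteq Y$. Its *children* are the components of $G[Y\setminus X]$, each of which is decomposed in turn. Its *bag* is $B=X\cup N(Y)$. Every child $C$ has $N(C)\subseteq B$, and the bags form a tree decomposition of $G$.

The *pieces* of a step are its children and the edges of $E(Y)$ with both ends in $B$. An edge piece $e$ counts as thin, with $E(e)=\{e\}$ and with $N(e)$ its pair of ends. The sets $E(Q)$, over all pieces $Q$, partition $E(Y)$.

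Each step also selects a set $\mathcal D$ of thin pieces that includes all edge pieces. Let $H$ be the **simple** graph on $B$ with edge set $\{N(Q):Q\in\mathcal D\}$. The *cost* of the step is
$$|B|+|E(H)|+\sum_{\text{children }C\notin\mathcal D}\tau(C).$$
The *width* of a decomposition is the largest cost of a step. The decomposition is *strict* if, in each step, either $H$ is a forest or every child $C\in\mathcal D$ has $|\delta(C)|=2$.

Let $\dot G$ be obtained by subdividing every edge of $G$ once. This does not affect EDP, and it lets a step remove edges as well as vertices. Define $\operatorname{trw}(G)$ as the minimum width of a decomposition of $G$ or $\dot G$. Define $\operatorname{trw}^*(G)$ in the same way using strict decompositions.

In a decomposition of width $w$, every region has at most $w$ neighbours and transit at most $w$.

**Lemma 5.** A decomposition of width at most $w$, or a strict one, can be found in time $n^{O(w)}$ if it exists.

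*Proof.* We follow the method of [1]. Each region of such a decomposition is a component of $G-S$ for some $S$ with $|S|\le w$. Process these $n^{O(w)}$ regions by increasing size.

For each region, try every $X$ giving a bag of size at most $w$, and every graph $H$ on that bag with at most $w$ edges. Put in $\mathcal D$ all thin pieces $Q$ with $N(Q)\in E(H)$. In the strict case, if $H$ is not a forest, omit the children with $|\delta(C)|>2$. Accept the region if, for some choice, $\mathcal D$ contains all edge pieces, the cost is at most $w$, and all children have been accepted. Transits up to $w$ are computed by trying all edge sets of size at most $w$. ∎

## 3. The algorithm

### 3.1 A list routing problem

For an edge set $J$, let $\operatorname{odd}(J)$ be its set of odd-degree vertices. An instance of *List Routing* consists of:

- a simple graph $H$ on a set $B$, with $h$ edges and capacities $c:E(H)\to\mathbb Z_{\ge0}$;
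- a set $T_p\subseteq B$ for each $p\in P$;
- a set $\mathcal Q$ of *private edges*, each parallel to an edge of $H$;
- a list $L(q)\subseteq P\cup\{0\}$ for each $q\in\mathcal Q$, such that every $p\in P$ is in at most two lists.

An *assignment* labels each private edge from its list. Let $S_p$ be the set of private edges labelled $p$. We ask for an assignment and sets $J_p\subseteq E(H)$ with
$$\operatorname{odd}(J_p)=T_p\mathbin{\triangle}\operatorname{odd}(S_p),\tag{2}$$
such that each $a\in E(H)$ lies in at most $c(a)$ of the sets $J_p$. The number of sets containing $a$ is its *load*. There are at most $(|P|+1)^h$ load vectors.

**Lemma 6.** Suppose $|B|,|P|,|\mathcal Q|\le n$. List Routing can be solved

- (a) in randomized time $n^{O(h+1)}$, with no false positives;
- (b) in polynomial time for fixed $|B|$, given an Exact Matching oracle;
- (c) deterministically in polynomial time if $H$ is a forest;
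- (d) deterministically in time $(|P|+1)^{O(h)}n^{O(1)}$ if each list has at most two members of $P$ that also occur in another list.

Part (a) uses the algebraic method for exact matchings [3, 17]. Matchings were used for EDP in [11, 12]. Part (d) adapts the "Simple EDP" algorithm of [10].

*Proof.* Since private edges are parallel to edges of $H$, the solvability of (2) for a given $p$ does not depend on $S_p$. We may assume that (2) is always solvable and that no list is empty.

Build a multigraph $M$ on $\mathcal Q\cup P$. For each $p$ and each nonempty set $S$ of private edges whose lists contain $p$, add an edge named $(p,S)$. It joins $p$ to $q$ if $S=\{q\}$, and $q$ to $q'$ if $S=\{q,q'\}$. The edges belonging to one $p$ pairwise intersect. So assignments correspond to matchings that cover every $q$ with $0\notin L(q)$.

Call all other vertices *optional*. Add one more optional vertex if needed to make the order even, and add a *blank* edge between every two optional vertices. Now every perfect matching $\mu$ determines an assignment $(S_p(\mu))_{p\in P}$, and every assignment arises in this way.

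(a) Write $E(H)=\{a_0,\dots,a_{h-1}\}$ and define
$$W_{p,S}(z)=\sum_{J:\ \operatorname{odd}(J)=T_p\triangle\operatorname{odd}(S)}\ \prod_{a_i\in J}z^{(|P|+1)^i}.$$
Take an indeterminate $x_e$ for each edge of $M$. Give $e=(p,S)$ the weight $x_eW_{p,S}/W_{p,\emptyset}$, and give a blank edge the weight $x_e$. Let $A$ be the skew-symmetric matrix whose entries above the diagonal are the total weights between the corresponding vertices. Expanding the Pfaffian gives
$$\Phi:=\operatorname{Pf}(A)\prod_pW_{p,\emptyset}
=\sum_\mu\pm\prod_{e\in\mu}x_e\prod_pW_{p,S_p(\mu)}.$$

Distinct matchings give distinct monomials in the $x_e$. Hence the coefficient of $z^j$ is a nonzero polynomial exactly when the digits of $j$ in base $|P|+1$ form an achievable load vector.

Substitute independent random integers from $\{1,\dots,4n\}$ for the $x_e$. By the Schwartz–Zippel lemma, a given nonzero coefficient stays nonzero with probability at least $1/2$. The degree in $z$ is less than $(|P|+1)^h$, and no denominator vanishes for $z>0$. So we can evaluate $\Phi$ at $z=1,\dots,(|P|+1)^h$ and interpolate in exact rational arithmetic, in time $n^{O(h+1)}$. Accept if some nonzero coefficient has a load vector within the capacities.

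(b) Assign distinct powers $\omega(T)$ of $|P|+1$, with exponents below $2^{|B|}$, to the sets $T\subseteq B$. Give $(p,S)$ the weight $\omega(T_p\triangle\operatorname{odd}(S))-\omega(T_p)$, and give blank edges weight zero. The weight of a perfect matching, plus $\sum_p\omega(T_p)$, encodes how often each set occurs on the right side of (2).

The weights are polynomially bounded, so the oracle finds all achievable totals. Indeed, shift all weights to be at least two, and replace an edge of weight $j$ by an alternating path with $j$ red and $j-1$ blue edges. For each achievable total, compute the reachable load vectors by adding one set $J_p$ at a time.

(c) In a forest, (2) determines $J_p$. The load of an edge then depends only on the labels of the private edges parallel to it. So the instance splits into independent instances with $h=1$. In each, weight $(p,S)$ by the change in load caused by taking $S_p=S$ instead of $S_p=\emptyset$, and weight blank edges zero. A minimum-weight perfect matching [5] minimizes the load.

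(d) Form a multigraph on $\mathcal Q$ with one edge for each member of $P$ shared by two lists. Its maximum degree is at most two. By traversing its paths and cycles, we can order $P$ so that, for every prefix, at most three lists have members of $P$ both inside and outside the prefix.

Choose $S_p$ and $J_p$ in this order by dynamic programming. A state stores the load vector and which of these at most three private edges are already labelled. No private edge may be labelled twice. It may remain unlabelled after its list is exhausted only if the list contains $0$. ∎

### 3.2 Traces

Identify each $p\in P$ with a unit vector of $\Gamma=\mathbb F_2^P$, and put $\Lambda=P\cup\{0\}\subseteq\Gamma$. Let $d(v)$ be the sum of the pairs containing $v$. For a labelling $\phi$ of edges by elements of $\Gamma$, let $\partial\phi(v)$ be the sum of the labels at $v$.

A *solution* is a map $\phi:E\to\Lambda$ with $\partial\phi=d$. An edge set with exactly two odd-degree vertices contains a path between them. So a solution exists if and only if $(G,P)$ is a yes-instance.

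A *partial solution* on a region $Y$ is a map $\phi:E(Y)\to\Lambda$ with $\partial\phi=d$ on $Y$. Its *trace* is the restriction of $\partial\phi$ to $N(Y)$. The trace on $Y$ of a labelling of all of $E$ is obtained by first restricting the labelling to $E(Y)$.

**Lemma 7.** Let $F\subseteq E$ meet all cycles crossing $Y$. In time $(|P|+1)^{|F|}n^{O(1)}$ one can list at most $(|P|+1)^{|F|}$ *candidates* that include the trace on $Y$ of every solution.

*Proof.* For each $\psi:F\to\Lambda$, use linear algebra to find a map $\phi:E\to\Gamma$ extending $\psi$ with $\partial\phi=d$. If one exists, list its trace.

Suppose $\phi'$ is another such extension. Each coordinate of $\phi+\phi'$ is an edge-disjoint union of cycles of $G-F$. Each of these cycles lies inside $E(Y)$ or avoids $E(Y)$. Thus $\phi$ and $\phi'$ have the same trace. ∎

Now let $Q$ be a thin region with neighbours $u,v$ and separating edge $e$. The graph $G_Q-e$ has two components. Let $d_u$ and $d_v$ be the sums of $d$ over the vertices of $Q$ in the components of $u$ and $v$, respectively. Summing $\partial\phi$ over each component shows that a partial solution has trace
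$$(d_u+\gamma,\ d_v+\gamma),\qquad\text{where }\gamma=\phi(e).\tag{3}$$
Call $\gamma$ the *label* of this trace.

**Lemma 8.** If some partial solution on $Q$ has a label $p\in P$ with no terminal in $Q$, then every $\gamma\in\Lambda$ is the label of a partial solution on $Q$.

*Proof.* Each vertex of $Q$ meets an even number of edges labelled $p$. Relabel all these edges, including $e$, by $\gamma$. ∎

### 3.3 Proof of Theorem 1

Apply Lemma 5 to $G$ and $\dot G$ for $w=1,2,\dots$ until a decomposition of the required kind is found. Rename the decomposed graph $G$. Lemma 7 gives at most $(|P|+1)^{\tau(Y)}$ candidates for each region $Y$ of the decomposition.

From the leaves upwards, we compute a set $R(Y)$ of candidates such that:

1. every member of $R(Y)$ is the trace of a partial solution on $Y$;
2. the trace on $Y$ of every solution belongs to $R(Y)$.

The answer is yes exactly when $R(V)$ is nonempty. If any table is empty, we answer no.

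Consider a step $(Y,X)$. For a child $Q\in\mathcal D$, let $L(Q)$ be the set of labels of the traces in $R(Q)$. Call $Q$ *free* if $L(Q)$ contains a pair with no terminal in $Q$, and *private* otherwise. By Lemma 8, every label is realizable on a free child. Edge pieces are also free, and satisfy (3) with $d_u=d_v=0$. Since children are disjoint, each pair occurs in the lists of at most two private children.

Enumerate a candidate $\rho$ for $Y$ and a trace from $R(C)$ for every child $C\notin\mathcal D$. There are at most $(|P|+1)^{2w}$ choices.

It remains to choose labels $\gamma_Q$ for $Q\in\mathcal D$, from $L(Q)$ if $Q$ is private and from $\Lambda$ if $Q$ is free. The traces of all pieces must add up to $d$ on $X$ and to $\rho$ on $N(Y)$. By (3), this condition has the form
$$\sum_{Q\in\mathcal D:\ v\in N(Q)}\gamma_Q=d'(v)\qquad(v\in B)$$
for a known function $d'$.

This is an instance of List Routing. The set $T_p$ consists of the vertices at which coordinate $p$ of $d'$ is one. The private children are the private edges, and $c(a)$ is the number of free pieces with neighbourhood $a$. A label $p$ is never needed on two parallel free pieces, since both could be relabelled $0$.

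Put $\rho$ in $R(Y)$ if one of its instances is positive. Property 1 follows by combining partial solutions on the pieces. Property 2 follows by restricting a solution to the pieces.

For part (b), use Lemma 6(a), repeating each call $O(w\log n)$ times. Errors never violate property 1, and with probability at least $1/2$ no call errs.

For part (a), the decomposition is strict. If $H$ is a forest, use Lemma 6(c). Otherwise each private child $Q$ has $|\delta(Q)|=2$. Since $Q$ has a partial solution, $\sum_{v\in Q}d(v)$ is a sum of two labels. So at most two pairs have exactly one terminal in $Q$. Only these can be shared with another private list, and Lemma 6(d) applies. ∎

## 4. Proof of Theorem 2

**Part (a).** We use the nice tree-cut decompositions of Ganian, Kim and Szeider [8], also used in [10]. For a simple graph of tree-cut width $k$, they provide a rooted tree and a partition $(X_s)$ of $V$ indexed by its nodes, with empty parts allowed. Let $Y_s$ be the union of the parts at $s$ and its descendants. For every node $s$:

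- $|X_s|\le k$ and $|\delta(Y_s)|\le k$;
- there is a set $A_s$ of at most $2k+1$ children of $s$ such that every other child $b$ satisfies $|\delta(Y_b)|\le2$ and $N(Y_b)\subseteq X_s$.

We decompose $\dot G$, writing $\dot e$ for the vertex subdividing $e$. An *$s$-region* consists of a component $C$ of $G[Y_s]$, all $\dot e$ with $e$ inside $C$, and any subset of the $\dot e$ with $e\in\delta_G(C)$. Exactly $|\delta_G(C)|$ edges of $\dot G$ leave it. The set $V(\dot G)$ is an $s$-region for the root $s$.

Let $Z_s$ consist of the $\dot e$ with $e\in\delta(Y_s)\cup\bigcup_{a\in A_s}\delta(Y_a)$. Then $|Z_s|\le k(2k+2)$. Given an $s$-region $Y$, put $X=Y\cap(X_s\cup Z_s)$. Each component of $\dot G[Y\setminus X]$ is one of the following:

1. an $a$-region with $a\in A_s$;
2. a $b$-region for another child $b$, with all neighbours in $X_s$;
3. a single vertex $\dot e$ with both neighbours in $X_s$.

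If $X$ is empty, then $Y$ is an $s'$-region for a child $s'$, and we continue with $s'$.

Otherwise make the step $(Y,X)$. Put in $\mathcal D$ the edge pieces and the children of types 2 and 3 that have two neighbours. These children have exactly two leaving edges, so they are thin and the step is strict. The remaining children of type 2 have transit zero. By (1), the children of type 1 have total transit at most $k(2k+1)$.

Every edge piece meets $Z_s$. So $|E(H)|\le\binom k2+2|Z_s|$, and $|B|\le2k+|Z_s|$. The cost is $O(k^2)$. A child of type 3 is finished by one step of cost 5. ∎

This construction takes polynomial time, and (1) supplies explicit sets $F$ for Lemma 7. With the approximation algorithm of [15], it therefore also recovers the finer bound $(k|P|)^{O(k^2)}n^{O(1)}$ of [10].

The quoted properties also show that a simple 3-edge-connected graph of tree-cut width $k$ has maximum degree $O(k^2)$. So wheels, and hence Halin graphs, have unbounded tree-cut width.

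**Lemma 9.** Given a tree decomposition $(\beta_x)$ of $G$, the steps can be chosen so that each step $(Y,X)$ has a node $x$ with $N(Y)\subseteq\beta_x$ and $X=Y\cap\beta_x$.

*Proof.* Root the tree. The nodes whose bags meet a region $Y$ form a subtree. Let $x(Y)$ be its top node, and set $X=Y\cap\beta_{x(Y)}$. Assume inductively that $N(Y)\subseteq\beta_{x(Y)}$, and let $C$ be a child. Then $x(C)$ is a descendant of $x(Y)$. Each vertex of $N(C)$ lies in $\beta_{x(Y)}$ and in a bag at or below $x(C)$. So it lies in $\beta_{x(C)}$. ∎

**Part (b).** Apply Lemma 9 with bags of size at most $t+1$, and let $\mathcal D$ consist of the edge pieces. The vertices of a bag $B$ can be separated from one another in $G$ by at most $t$ cuts of size at most $\lambda$. Their union $F$ contains all edge pieces. By (1), $\tau(C)\le|F\cap E(C)|$ for each child $C$. So the cost is at most $|B|+|F|\le t+1+t\lambda$. ∎

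**Part (c).** First take $X=\{z\}$, at cost one. Root the remaining trees, and in each later step remove the root $a$ of the current subtree. The bag is contained in $\{z,a,\operatorname{parent}(a)\}$. Every piece is thin or has only one neighbour. With all thin pieces in $\mathcal D$, the graph $H$ has at most two edges. So the step is strict and costs at most 5. ∎

## 5. Proof of Theorem 3

A graph contains a subdivision of $K_{3,t}$ exactly when it has three vertices and $t$ disjoint regions that avoid them and are adjacent to all three. We call these three vertices, or the two vertices of a bundle, the *hubs*.

### 5.1 The obstructions force large width

Let $t=w^2+3w+1$. All four obstructions survive subdivision, so we may assume that $G$ itself has a decomposition of width at most $w$. Its treewidth is then less than $w$.

Suppose $G$ has a $t$-necklace. Let $Y$ be a deepest region of the decomposition containing a joint. Delete at most $w$ edges meeting all cycles that cross $Y$. Some cycle through all the joints survives, and it must lie in $G_Y$. No child of $Y$ contains a joint, so all joints lie in the bag of $Y$. This contradicts $t>w$.

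Suppose next that $R_1,\dots,R_t$ are the regions of a $t$-bundle or of a subdivided $K_{3,t}$. Any two hubs are joined by more than $w$ internally disjoint paths, so they share a bag. By the Helly property of subtrees, some bag contains all hubs. In the topmost such step $(Y,X)$, some hub lies in $X$. Every $R_i$ avoiding that bag therefore lies in $Y$, and there are at least $t-w$ of these.

We may thus choose a deepest step $(Y,X)$ whose bag contains all hubs and whose region contains more than $w^2+w$ of the $R_i$. More than $w^2$ of these lie in children.

A child containing some $R_i$ is adjacent to all hubs and is not thin. If there are at least two such children, each has positive transit. So there are at most $w$ of them, and one, say $C$, contains at least $w+1$ of the $R_i$.

By the choice of the step, $C$ contains at most $w^2+w$ of the $R_i$. At most $|N(C)|\le w$ others meet $C$. Hence at least $w+1$ are disjoint from $C$. Pairing regions inside $C$ with regions outside gives $w+1$ edge-disjoint cycles crossing $C$. This contradicts $\tau(C)\le w$ and proves part (a). ∎

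### 5.2 Excluding the obstructions bounds the width

Let $G$ be $t$-free.

**Claim 1.** For $u\ne v$, fewer than $2t^3$ internally disjoint $u$–$v$ paths can have nonempty interiors in the same component of $G-\{u,v\}$.

*Proof.* Suppose there are $2t^3$ such paths. Extend their interiors to a spanning tree of the component, and contract each interior to a *marked* node. If the resulting tree has $t$ disjoint paths, each joining two marked nodes, then $G$ has a $t$-bundle.

For subtrees of a tree, the packing number equals the hitting number. So a set $Z$ of at most $t-1$ nodes meets all paths between distinct marked nodes. After deleting $Z$, at least $2t^3-t+1$ components contain a marked node. At least $2t^2$ of them are adjacent to the same node of $Z$. That node represents a path $I$ of $G$, possibly a single vertex.

We obtain $2t^2$ disjoint regions outside $I$, each adjacent to $u$, to $v$, and to a vertex of $I$. If $t$ of them attach at the same vertex of $I$, there is a subdivision of $K_{3,t}$. Otherwise $2t$ of them attach at distinct vertices. Joining these in consecutive pairs along $I$ gives a $t$-bundle. ∎

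A *$uv$-link* is an edge $uv$, or a component of $G-\{u,v\}$ adjacent to both $u$ and $v$. Let $\Theta$ be the simple graph on $V$ in which $u,v$ are adjacent if there are more than $t$ such links.

Vertices adjacent in $\Theta$ cannot be separated in $G$ by $t$ other vertices. Conversely, by Claim 1, vertices joined by $2t^4$ internally disjoint paths are adjacent in $\Theta$.

**Claim 2.** Every block of $\Theta$ has at most $b$ vertices, where $b\ge2$ depends only on $t$.

*Proof.* Every sufficiently large 2-connected graph contains a cycle of length at least $t$ or a subdivision of $K_{2,t}$ [4, Section 9.4]. Suppose $J\subseteq\Theta$ is such a graph.

For each edge $xy$ of $J$, the graph $J-\{x,y\}$ is connected. Its vertices therefore lie in one component of $G-\{x,y\}$. Choose $t$ $xy$-links other than this component. Those that are not edges are components of $G-V(J)$ with neighbourhood $\{x,y\}$. So different edges of $J$ receive disjoint links.

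Replace each edge of $J$ by its chosen links. If $J$ is a cycle, this gives a $t$-necklace. Otherwise it gives a $t$-bundle. ∎

Call a vertex set *closed* if it contains every block of $\Theta$ that it meets in at least two vertices. Let $\overline S$ be the smallest closed superset of $S$, and put $s=tb$.

**Claim 3.** $G$ has a tree decomposition whose bags are closed and have size at most $s$.

*Proof.* The set $\overline S$ is obtained from $S$ by adding blocks one at a time. In the vertex–block incidence forest of $\Theta$, consider the subforest induced by the current vertices and the blocks added so far. It starts with $|S|$ components, and each addition reduces their number. Hence $|\overline S|\le b|S|$.

Take a tree decomposition $(\beta_x)$ with bags of size at most $t$. We show that $(\overline{\beta_x})$ is also a tree decomposition. Let $y$ lie strictly between nodes $x$ and $x'$. There is a separation $(A,A')$ of $G$ with
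$$\beta_x\subseteq A,\qquad\beta_{x'}\subseteq A',\qquad A\cap A'=\beta_y.$$
Since $|\beta_y|\le t$, it is also a separation of $\Theta$.

A block contained in neither $A$ nor $A'$ has two vertices in $\beta_y$, and so lies in $\overline{\beta_y}$. It follows that $A\cup\overline{\beta_y}$ and $A'\cup\overline{\beta_y}$ are closed. Their intersection is $\overline{\beta_y}$. Thus $\overline{\beta_x}\cap\overline{\beta_{x'}}\subseteq\overline{\beta_y}$. ∎

Apply Lemma 9 to this tree decomposition. For each resulting region $Y\ne V$, the closed bag used in the parent step contains $N(Y)$ and avoids $Y$. Consequently,
$$\text{no cycle of }\Theta\text{ contains a vertex of }Y\text{ and two vertices of }N(Y).\tag{4}$$
Put $m=2t^4+s$ and $\ell_0=tm^t$.

**Claim 4.** Each such region satisfies $\tau(Y)\le2s^2\ell_0$.

*Proof.* Let $S=N(Y)$, $G_1=G_Y$ and $G_2=G-Y$. These two graphs partition $E$ and share exactly the vertices of $S$.

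Whenever two vertices of $S$ in one component of some $G_i$ can be separated there by fewer than $s\ell_0$ edges, delete those edges from $G_i$. Each deletion refines one of two partitions of $S$, so at most $2s^2\ell_0$ edges are deleted in total. Afterwards, any two vertices of $S$ in a component of $G_i$ are joined in it by $s\ell_0$ edge-disjoint paths.

Suppose that a cycle crossing $Y$ survives. We derive a contradiction in three stages.

*Finding a necklace.* Form a bipartite multigraph whose nodes are the components of $G_1$ and of $G_2$. Each $v\in S$ is an edge joining the two components that contain it. The surviving cycle gives a closed trail in this multigraph. Take a shortest cycle of the multigraph.

If its length exceeds two, it has no chords or parallel edges. Its nodes are then the beads of a necklace.

If its length is two, some components $K_1$ of $G_1$ and $K_2$ of $G_2$ share a set $S'$ of at least two vertices. Fix $x\in S'$. Take $s\ell_0$ edge-disjoint paths in $K_1$ from $x$ to $S'\setminus\{x\}$, each stopped at its first vertex in that set. At least $\ell_0$ of them have the same end. Their union and $K_2$ form a necklace with two beads.

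In both cases we have a necklace of thickness $\ell_0$ with all joints in $S$ and a bead contained in $G_Y$.

*Refining it.* Suppose a bead with joints $x,y$ contains $\ell\ge m$ edge-disjoint $x$–$y$ paths, but not $m$ internally disjoint ones. Choose the $\ell$ paths by decomposing an acyclic integral flow. By Menger's theorem, a set of fewer than $m$ inner vertices and $xy$-edges meets all of them. Some member $z$ of this set lies on more than $\ell/m\ge1$ of the paths, and is therefore a vertex.

Cut the paths through $z$ at $z$. By acyclicity, the union of the initial segments and the union of the final segments meet only in $z$. Replace the bead by these two beads. This adds a joint and divides the thickness by at most $m$.

After $t-2$ refinements we would have a $t$-necklace. So the process stops earlier, with every bead containing $m$ internally disjoint paths between its joints. Consecutive joints are then adjacent in $\Theta$.

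*The contradiction.* Some bead still lies in $G_Y$. If both its joints were in $S$, at least $m-s\ge2t^3$ of its internally disjoint paths would have nonempty interiors inside the connected set $Y$. This contradicts Claim 1. So some joint lies in $Y$. At least two joints lie in $S$, and the joints form a cycle of $\Theta$. This contradicts (4). ∎

To finish, put all thin pieces of each step in $\mathcal D$. Then $|B|+|E(H)|\le s+\binom s2$.

At most $t\binom s3$ children have three or more neighbours, since there is no subdivision of $K_{3,t}$. At most $t\binom s2$ children have two neighbours and are not thin, by Menger's theorem and the absence of $t$-bundles. Every other child is thin or has transit zero. Claim 4 now bounds the cost in terms of $t$, proving part (b).

For part (c), remove from $\mathcal D$ the thin children with at least three leaving edges. This makes the decomposition strict and raises each cost by at most $t\binom s2$. ∎

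## 6. Proof of Theorem 4

We repeatedly use one observation. Suppose the degree of a vertex equals the number of pairs containing it. Then the paths of these pairs use all its edges, and no path passes through it. Call such a vertex *saturated*.

### (a) Each obstruction must be excluded

*Large treewidth.* EDP is NP-complete on subcubic graphs [16]. Each of the other three obstructions needs a vertex of degree at least six.

*Subdivided $K_{3,6}$.* EDP is NP-complete on the graphs $K_{3,m}$ [6]. They have treewidth at most three and at most three vertices of degree above three, so they have no 6-necklace. The hubs of a 6-bundle would be two of these three vertices. A region avoiding all three is a single vertex of degree three, which cannot carry two edge-disjoint paths. So there is no 6-bundle.

*Bundles.* We reduce from Exact Cover by 3-Sets in which every element lies in exactly three sets, which is NP-complete [13]. Start with two vertices $u,v$.

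- For each element $e$, add a vertex $e^+$ with one edge to $u$ and two to $v$. Add a vertex $e^-$ with two edges to $u$ and one to $v$.
- For each set $\{e_1,e_2,e_3\}$, add a cycle $s_1h_1s_2h_2\cdots s_6h_6$. Join $h_i$ to $u$ for odd $i$, and to $v$ for even $i$. Add the pairs $\{s_{2j-1},e_j^+\}$ and $\{s_{2j},e_j^-\}$ for $j=1,2,3$.

Each component of $G-\{u,v\}$ has exactly as many leaving edges as there are paths that must leave it. So each path visits only its two end components and exactly one of $u,v$.

The $s_i$ are saturated, so their paths leave the cycle at distinct adjacent vertices $h_j$. A cycle has only two perfect matchings. Thus either every $s_i$ leaves at $h_i$, or every $s_i$ leaves at $h_{i-1}$. Call the set *chosen* in the first case.

Exactly one path reaches $e^+$ through $u$, so the chosen sets form an exact cover. Conversely, an exact cover gives a routing of this form that respects the edges at every $e^+$ and $e^-$.

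This graph has treewidth at most four, and only $u,v$ have degree above three. So it has no subdivided $K_{3,6}$ and no 6-necklace.

*Necklaces.* Let $C_1,\dots,C_r$ be the components of $G-\{u,v\}$ in the preceding construction. Replace $u$ and $v$ by paths $u_1\cdots u_r$ and $v_1\cdots v_r$, with every edge repeated $|P|$ times. Attach $C_i$ to $u_i,v_i$ in place of $u,v$.

The answer is unchanged, since each pair can use its own copy of the two paths. The treewidth is still at most four. Every vertex has at most five distinct neighbours, so there is no subdivided $K_{3,6}$ and no 6-bundle. ∎

### (b) The exponent

We use an alternating gadget like that of [10], arranged so that $O(q)$ core vertices encode $q^2$ numbers.

By the sparsification lemma [14] and Schaefer's linear-size reduction [20], ETH gives $\varepsilon>0$ such that positive 1-in-3-SAT with $m$ clauses has no $O(2^{\varepsilon m})$ algorithm. Assume every variable occurs in a clause.

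Fix $q$. Split the clauses into groups of size at most $\lceil m/q^2\rceil$, indexed by $(i,j)\in\{1,\dots,q\}^2$. For a variable $\xi$, let $v^\xi_{ij}$ be the base-4 number whose digits count its occurrences in the clauses of group $(i,j)$. Let $\theta_{ij}$ have a digit 1 for each clause of that group.

No carries occur when these numbers are added. So an assignment is satisfying exactly when
$$\sum_{\xi\text{ true}}v^\xi_{ij}=\theta_{ij}\quad\text{for all }i,j.\tag{5}$$
Also $\sum_\xi v^\xi_{ij}=3\theta_{ij}$.

Create vertices $b,x_0,\dots,x_q,y_0,\dots,y_q$. For each $(i,j)$ add the following *core edges*:

- $\theta_{ij}$ copies of each of $x_iy_j$ and $x_0y_0$;
- $2\theta_{ij}$ copies of each of $x_0y_j$ and $x_iy_0$.

For each variable $\xi$, form a cyclic sequence $w_1,\dots,w_\ell$ by concatenating $v^\xi_{ij}$ copies of $(x_0,y_j,x_i,y_0)$, over all $(i,j)$. Add vertices $g_1,\dots,g_\ell$, join $g_h$ to $b$ and $w_h$, and add the pairs $\{g_h,g_{h+1}\}$ cyclically.

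All $g_h$ are saturated, and $b$ has no other neighbours. So the pairs routed through $b$ form a perfect matching of each cyclic sequence. The remaining pairs need $w_h$–$w_{h+1}$ paths in the core, either for all even $h$ or for all odd $h$. Call $\xi$ true in the even case.

The number of required core paths is $6\sum\theta_{ij}$, which equals the number of core edges. So each is a single edge, and all core edges are used. Counting the edges $x_iy_j$ gives (5). Conversely, if (5) holds, these single edges give a routing.

Subdivide the core edges. The graph is now simple, and outside the $2q+3$ initial vertices it is an independent set of degree-two vertices. A star decomposition shows that its tree-cut width is at most $2q+3$, as in [10, Section 3]. For fixed $q$, its size is $O(4^{m/q^2})$.

Given a large $k$, take $q=\lfloor(k-3)/2\rfloor$, so that $k\le6q$. An $O(n^{ck^2})$ algorithm would decide the formula in time $2^{O(m/q^2)}m^{O(1)}+O(2^{72cm})$. For $c<\varepsilon/72$ and sufficiently large $k$, this is a contradiction. ∎

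### (c) Equivalence with Exact Matching

For fixed $w$, using Lemma 6(b) in Section 3.3 solves EDP in deterministic polynomial time with an Exact Matching oracle.

Conversely, let $F$ have $2\nu$ vertices, no isolated vertex, and edge colours $1,2$. We seek a perfect matching with $r_i$ edges of colour $i$, where $r_1+r_2=\nu$. Construct an EDP instance as follows.

- Create vertices $a,b,c_1,c_2$, with $2r_i$ edges between $a$ and $c_i$.
- For each $x\in V(F)$, add a vertex $x$ with one edge to $a$ and $\deg_F(x)-1$ edges to $b$.
- For each edge $xy$ of colour $i$, add vertices $g,g'$, each adjacent to $b$ and $c_i$. Add the pairs $\{x,g\}$, $\{g,g'\}$ and $\{g',y\}$.

All vertices other than $a,b,c_1,c_2$ are saturated. So the three pairs of $xy$ must be routed in one of two ways:
$$(x\,b\,g,\quad g\,c_i\,g',\quad g'\,b\,y)
\qquad\text{or}\qquad
(x\,a\,c_i\,g,\quad g\,b\,g',\quad g'\,c_i\,a\,y).$$
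Call $xy$ *selected* in the second case. A choice of routes is feasible exactly when each vertex of $F$ meets one selected edge and at most $r_i$ selected edges have colour $i$. Since $r_1+r_2=\nu$, this says that the selected edges form the required matching.

Finally, take the first step with $X=\{a,b,c_1,c_2\}$. Every piece is thin or has one neighbour, and $H$ has at most five edges. This step costs at most 9. Each remaining region is a single vertex and costs at most 5. ∎

## References

1. S. Arnborg, D. Corneil, A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* 8 (1987).
2. C. Brand, E. Ceylan, R. Ganian, C. Hatschka, V. Korchemna. Edge-cut width: an algorithmically driven analogue of treewidth based on edge cuts. WG 2022; arXiv:2202.13661.
3. P. Camerini, G. Galbiati, F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. *J. Algorithms* 13 (1992).
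4. R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.
5. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards B* 69 (1965).
6. K. Fleszar, M. Mnich, J. Spoerhase. New algorithms for maximum disjoint paths based on tree-likeness. *Math. Program.* 171 (2018).
7. A. Frank. Edge-disjoint paths in planar graphs. *J. Combin. Theory B* 39 (1985).
8. R. Ganian, E. J. Kim, S. Szeider. Algorithmic applications of tree-cut width. MFCS 2015; full version arXiv:2206.00752.
9. R. Ganian, V. Korchemna. Slim tree-cut width. arXiv:2206.15091.
10. R. Ganian, S. Ordyniak. The power of cut-based parameters for computing edge-disjoint paths. *Algorithmica* 83 (2021); arXiv:1808.03496.
11. R. Ganian, S. Ordyniak, M. S. Ramanujan. On structural parameterizations of the edge disjoint paths problem. *Algorithmica* 83 (2021).
12. N. Garg, V. Vazirani, M. Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. *Algorithmica* 18 (1997).
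13. T. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38 (1985).
14. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001).
15. E. J. Kim, S. Oum, C. Paul, I. Sau, D. Thilikos. An FPT 2-approximation for tree-cut decomposition. *Algorithmica* 80 (2018).
16. M. Middendorf, F. Pfeiffer. On the complexity of the disjoint paths problem. *Combinatorica* 13 (1993).
17. K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7 (1987).
18. T. Nishizeki, J. Vygen, X. Zhou. The edge-disjoint paths problem is NP-complete for series-parallel graphs. *Discrete Appl. Math.* 115 (2001).
19. C. Papadimitriou, M. Yannakakis. The complexity of restricted spanning tree problems. *J. ACM* 29 (1982).
20. T. Schaefer. The complexity of satisfiability problems. STOC 1978.
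21. P. Wollan. The structure of graphs not admitting a fixed immersion. *J. Combin. Theory B* 110 (2015).
22. *Deterministic Exact Matching in Subexponential Time*. Preprint, arXiv:2612.04427 (2026).
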